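\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[capitalise,noabbrev]{cleveref}
\calclayout

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Noise Sensitivity of Random Walks on Groups]{Noise Sensitivity of Random Walks on Groups: A Characterization and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

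\begin{document}

\begin{abstract}
Benjamini and Brieussel found two obstructions to the noise sensitivity of a random walk on a group: a non-constant bounded harmonic function, and a homomorphism onto $\Z$. We address the question of whether there are others.

For maximal correlation there are none. If an aperiodic, finitely supported walk on any finitely generated group has neither obstruction, then all functions of its endpoint are noise sensitive, uniformly. On an infinite group such a walk is also entropy noise sensitive. This applies, for example, to the first Grigorchuk group.

For total variation the predicted characterization is false. We construct a lazy symmetric walk with neither obstruction whose endpoint and noisy endpoint have a joint law asymptotically singular to the product law. For lazy symmetric walks on groups of polynomial growth, we show that the prediction is correct.
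\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This paper connects two topics in the theory of noise sensitivity, which began with Benjamini, Kalai and Schramm~\cite{BKS}. The first concerns random walks on groups. The second concerns functions built by composition.

Benjamini and Brieussel~\cite{BB} asked when resampling a small fraction of the steps of a random walk makes its endpoint nearly independent of the original endpoint; see also Kalai's survey~\cite{Kalai}. They measured dependence by total variation and by entropy, and found two obstructions. A walk that is sensitive in either sense is \emph{Liouville}, meaning that its bounded harmonic functions are constant. Sensitivity in total variation also rules out a homomorphism from the group onto $\Z$. The prediction made in \cite{BB} is that there are no other obstructions; see also \cite{TanakaWeyl,BT}.

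The positive results we know of concern particular families of groups:
\begin{itemize}
\item Benjamini and Brieussel~\cite{BB} treated finite groups and the lazy walk on the infinite dihedral group in total variation, and examples including abelian groups and a lamplighter group in entropy,
\item Tanaka~\cite{TanakaWeyl} treated affine Weyl groups in total variation,
\item Brieussel and Tanaka~\cite{BT} confirmed the prediction for aperiodic walks on virtually abelian groups.
\end{itemize}
In the opposite direction, Tanaka~\cite{TanakaHyp} proved a strong failure of sensitivity on non-elementary hyperbolic groups.

On the second topic, Li and Mossel~\cite{LM} showed that a hierarchy of functions on independent inputs is noise sensitive if every component is \emph{non-separable}. This means that no function of its output is close to a sum of functions of single inputs. Their key idea is to follow the maximal correlation up the hierarchy, using the Efron--Stein decomposition to show that it contracts at each level.

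The endpoint of a random walk is such a hierarchy, since it is a product of block products. Our main observation is that the two obstructions of \cite{BB} are the only reasons why long products can fail to become completely non-separable. This gives a characterization of noise sensitivity that is valid on every finitely generated group. We then show that the characterization does not carry over to total variation.

\subsection{Our Results}
Throughout, $G$ is a finitely generated group with identity $e$, and $\mu$ is a finitely supported probability measure whose support generates $G$ as a semigroup. We call $\mu$ \emph{lazy} if $\mu(e)>0$.

Fix $\rho\in(0,1)$. Let $(s_i,t_i)$ be i.i.d.\ pairs in which $s_i\sim\mu$, and $t_i$ equals $s_i$ with probability $\rho$ and is otherwise an independent sample from $\mu$. Denote the law of $(s_i,t_i)$ by $\pi$, and put
\[ X_n=s_1\cdots s_n,\qquad Y_n=t_1\cdots t_n,\qquad h_n=H(X_n)-H(X_{n-1}), \]
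where $H$ is Shannon entropy. The sequence $h_n$ is non-increasing. By the entropy criterion \cite{Avez,Derriennic,KV}, $\mu$ is Liouville if and only if $h_n\to0$, or equivalently $H(X_n)=o(n)$.

\subsubsection{Maximal correlation}
Write
\[ r_n=\Corr(L^2(X_n),L^2(Y_n))=\sup_{f,g:G\to\R}\Corr(f(X_n),g(Y_n)), \]
where the correlation with a constant is $0$. Two examples show what a proof that $r_n\to0$ has to take into account.

\begin{example}\label{example:free}
Consider a lazy walk on $\Z/2*\Z/2*\Z/2$. This group has no homomorphism onto $\Z$, so by \Cref{lemma:window} the product of a suitable fixed number of steps is non-separable. Nevertheless, the first letter of the reduced word of $X_n$ is noise stable. Non-separability at the bottom of the hierarchy is therefore not enough.
\end{example}

\begin{example}\label{example:dihedral}
Let $D_\infty=\langle a,b\mid a^2=b^2=e\rangle$ and let $\mu$ be uniform on $\{a,b\}$. Again there is no homomorphism onto $\Z$. However, $X_{2n}$ is a sum of i.i.d.\ terms in the subgroup $\langle ab\rangle\cong\Z$, and so it is noise stable. As noted in \cite{BB}, the period of the walk matters.
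\end{example}

Our main lemma bounds the separable part of an arbitrary function of the endpoint by an entropy increment.

\begin{lemma}\label{lemma:main}
Suppose $\mu$ is lazy and $G$ has no homomorphism onto $\Z$. There is a constant $C=C(\mu)$ such that for all large $n$ and all $f:G\to\R$,
\begin{equation}\label{eq:main}
\sum_{i=1}^n\Var\big(\E[f(X_n)\mid s_i]\big)\le C\,h_{\lceil n/4\rceil}\Var f(X_n).
\end{equation}
\end{lemma}

To include periodic walks, let $p=\gcd\{n\ge1:\mu^{*n}(e)>0\}$. Let $G_0$ be the set of products of words in $\supp\mu$ whose length is divisible by $p$. It is a normal subgroup of index $p$, so $G_0=G$ for aperiodic walks. Applying \Cref{lemma:main} to blocks of steps gives the characterization.

\begin{theorem}\label{theorem:characterization}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is Liouville and $G_0$ has no homomorphism onto $\Z$.
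\item[(b)] For every $\rho\in(0,1)$, we have $r_n\to0$.
\item[(c)] For some $\rho\in(0,1)$, we have
$\sup_{A\subseteq G}\abs{\P(X_n\in A,\,Y_n\in A)-\P(X_n\in A)^2}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (c) says that every sequence of events about the endpoint is noise sensitive in the original sense of \cite{BKS}. The necessity of (a) is essentially the argument of \cite{BB}. The new content is that (a) implies (b). No symmetry of $\mu$ is assumed.
\end{remark}

\subsubsection{Entropy}
Following \cite{BB}, the walk is \emph{entropy noise sensitive} if $H(Y_n\mid X_n)/H(X_n)\to1$ for every $\rho\in(0,1)$. Equivalently, the mutual information $I(X_n;Y_n)$ is $o(H(X_n))$. Put $\mu_*=\min_{s\in\supp\mu}\mu(s)$.

\begin{theorem}\label{theorem:entropy}
For every $n$,
\begin{equation}\label{eq:information}
I(X_n;Y_n)\le\frac{2}{\mu_*}\sum_{k=1}^n r_kh_k.
\end{equation}
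Consequently, if $G$ is infinite, $\mu$ is Liouville, and $G_0$ has no homomorphism onto $\Z$, then the walk is entropy noise sensitive.
\end{theorem}

Together with the converse in \cite{BB}, this shows that for infinite $G_0$ with finite abelianization, entropy noise sensitivity is equivalent to the Liouville property.

\subsubsection{Total variation}
The walk is \emph{$\ell^1$-noise sensitive} if
\[ \norm{\pi^{*n}-\mu^{*n}\otimes\mu^{*n}}_{\mathrm{TV}}\to0\quad\text{for every }\rho\in(0,1). \]
This property implies condition (c) of \Cref{theorem:characterization}. The converse fails as badly as possible, which disproves the prediction for total variation.

\begin{theorem}\label{theorem:counterexample}
Let $q=2^{100}$ and $G=\big((\Z/q)\wr D_\infty\big)\wr(D_\infty\times D_\infty)$. Then $G$ has no homomorphism onto $\Z$, and it carries a lazy symmetric Liouville measure $\mu$ such that for every $\rho\in[\frac12,1)$,
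\[ \norm{\pi^{*n}-\mu^{*n}\otimes\mu^{*n}}_{\mathrm{TV}}\to1. \]
\end{theorem}

By \Cref{theorem:characterization}, every function of $X_n$ in this example is nearly uncorrelated with every function of $Y_n$. The dependence is detected by comparing the two endpoints with each other. They contain a long common string, in locations that neither endpoint reveals alone.

\subsection{Applications}
Finitely supported walks on groups of subexponential growth are Liouville, and no subgroup of a torsion group maps onto $\Z$. The following is therefore immediate from \Cref{theorem:characterization,theorem:entropy}.

\begin{corollary}
Let $G$ be an infinite torsion group of subexponential growth, such as the first Grigorchuk group~\cite{Grigorchuk}. For every $\mu$ and every $\rho\in(0,1)$ we have $r_n\to0$, and the walk is entropy noise sensitive.
\end{corollary}

Under polynomial growth, heat kernel regularity upgrades \Cref{theorem:characterization} to total variation. For lazy symmetric finitely supported measures, this extends the result of \cite{BT} from virtually abelian to virtually nilpotent groups.

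\begin{theorem}\label{theorem:polynomial}
Suppose $G$ has polynomial growth and $\mu$ is lazy and symmetric. The walk is $\ell^1$-noise sensitive if and only if $G$ has no homomorphism onto $\Z$.
\end{theorem}

Two questions are not settled here. We do not decide whether Liouville walks for which $G_0$ does map onto $\Z$ are always entropy noise sensitive. We also do not give a replacement criterion for $\ell^1$-noise sensitivity on general groups.

\subsection{Section Overview}
In \Cref{sec:correlation} we prove \Cref{lemma:main} and combine it with the contraction of \cite{LM} to obtain \Cref{theorem:characterization}. \Cref{sec:entropy} proves \Cref{theorem:entropy}. \Cref{sec:tv} contains the counterexample and the proof of \Cref{theorem:polynomial}.

\section{Noise stability of products of group elements}\label{sec:correlation}

\subsection{Preliminary setup}
We identify $f:G\to\R$ with the random variable $f(X_n)$. Its Efron--Stein decomposition~\cite{ES} with respect to $s_1,\dots,s_n$ is the orthogonal decomposition $f=\sum_{S\subseteq[n]}f_S$ determined by
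\[ \E[f\mid (s_i)_{i\in J}]=\sum_{S\subseteq J}f_S\qquad\text{for all }J\subseteq[n]. \]
The left side of \eqref{eq:main} equals $\sum_i\norm{f_{\{i\}}}_2^2$. We also have
\begin{equation}\label{eq:noise}
\Cov(f(X_n),g(Y_n))=\sum_{S\ne\emptyset}\rho^{\abs S}\,\E[f_Sg_S],
\end{equation}
which gives $r_n\le\rho$ for all $n$.

We will repeatedly use one consequence of associativity and independence:
\begin{equation}\label{eq:interval}
\E[f(X_n)\mid s_i,\dots,s_j]\ \text{ is a function of the product }s_i\cdots s_j.
\end{equation}

Next we record a standard comparison of correlation and information. Let $W$ and $X$ take finitely many values, and suppose each value $w$ of $W$ has probability at least $p_*>0$. Put $\ell_w(X)=\P(W=w\mid X)/\P(W=w)$. Then
\begin{equation}\label{eq:pinsker}
\begin{split}
\sum_w\P(W=w)\Var\ell_w(X)
&=\E\sum_w\frac{(\P(W=w\mid X)-\P(W=w))^2}{\P(W=w)}\\
&\le\frac{2}{p_*}I(W;X).
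\end{split}
\end{equation}
To see the inequality, bound the sum of squares by the square of the $\ell^1$ norm and apply Pinsker's inequality conditionally on $X$.

This shows that steps at either end of a Liouville walk are hard to see from its endpoint.

\begin{lemma}\label{lemma:ends}
Let $1\le m\le L$, and let $W$ be either $(s_1,\dots,s_m)$ or $(s_{L-m+1},\dots,s_L)$. For all $f:G\to\R$,
\[ \Var\big(\E[f(X_L)\mid W]\big)\le 2m\mu_*^{-m}\,h_{L-m+1}\Var f(X_L). \]
\end{lemma}
\begin{proof}
Given $W$, the endpoint $X_L$ is a translate of a product of $L-m$ independent steps. Hence
\[ I(W;X_L)=H(X_L)-H(X_{L-m})\le m\,h_{L-m+1}. \]
Moreover, $\E[f(X_L)\mid W=w]-\E f(X_L)=\Cov(f(X_L),\ell_w(X_L))$. Apply the Cauchy--Schwarz inequality, average over $w$, and use \eqref{eq:pinsker} with $p_*=\mu_*^m$.
\end{proof}

\subsection{Main lemma}
The proof of \Cref{lemma:main} sets two facts against each other. Without a homomorphism to $\Z$, Efron--Stein weight on singletons forces comparable weight on short sets with at least two elements. On the other hand, \Cref{lemma:ends} shows that such sets carry little weight. The argument is close in spirit to the use of functions harmonic on both sides by Kaimanovich~\cite{Kaimanovich}.

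\begin{lemma}\label{lemma:window}
Suppose $\mu$ is lazy and $G$ has no homomorphism onto $\Z$. There are $m\ge2$ and $C_0<\infty$ such that every function $F$ of $X_m$ satisfies
\[ \Var F\le C_0\sum_{S\subseteq[m],\ \abs S\ge2}\norm{F_S}_2^2. \]
\end{lemma}
\begin{proof}
For $\beta:\supp\mu\to\R$ and a word $u$ in $\supp\mu$, let $\beta(u)$ be the sum of $\beta$ over the letters of $u$. Let $V_m$ be the space of those $\beta$ that vanish on all words of length at most $m$ with product $e$.

Suppose $\beta\in\bigcap_mV_m$. If words $u$ and $v$ have the same product, choose a word $w$ representing its inverse. Then $\beta(u)+\beta(w)=0=\beta(v)+\beta(w)$, so $\beta(u)=\beta(v)$. Thus $\beta$ extends to a homomorphism $G\to\R$. A nonzero finitely generated subgroup of $\R$ maps onto $\Z$, so $\beta=0$. The spaces $V_m$ are finite-dimensional and decreasing, so we can fix $m\ge2$ with $V_m=\{0\}$.

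Now let $F$ be a function of $X_m$ with $F_S=0$ whenever $\abs S\ge2$. Then we can write
\[ F(s_1\cdots s_m)=F(e)+\sum_{j=1}^m\beta_j(s_j),\qquad\beta_j(e)=0, \]
on $(\supp\mu)^m$. Taking one letter equal to $s$ and all others equal to $e$ gives $\beta_j(s)=F(s)-F(e)$ for every $j$. So all the $\beta_j$ equal a single function $\beta$. Padding words with the letter $e$ shows that $\beta\in V_m$, and hence $F$ is constant.

It follows that $\sum_{\abs S\ge2}\norm{F_S}_2^2$ is a positive definite quadratic form on the mean-zero functions of $X_m$. This space is finite-dimensional, which gives the constant $C_0$.
\end{proof}

\begin{proof}[Proof of \Cref{lemma:main}]
Take $m$ and $C_0$ from \Cref{lemma:window}, and let $n\ge4m$. Call $S\subseteq[n]$ a \emph{cluster} if $\abs S\ge2$ and $\max S-\min S<m$.

Cover $[n]$ by intervals $J\subseteq[n]$ of length $m$, with each index in at most two of them. By \eqref{eq:interval}, \Cref{lemma:window} applies to $\E[f\mid(s_i)_{i\in J}]$, whose Efron--Stein components are the $f_S$ with $S\subseteq J$. Summing over $J$ gives
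\begin{equation}\label{eq:singletons}
\sum_{i=1}^n\norm{f_{\{i\}}}_2^2\le2C_0\sum_{S\text{ a cluster}}\norm{f_S}_2^2.
\end{equation}

To bound the right side, fix $i\le n/2$ and put
\[ g_i=\sum_{\min S=i}f_S=\E[f\mid s_i,\dots,s_n]-\E[f\mid s_{i+1},\dots,s_n]. \]
By \eqref{eq:interval}, $g_i$ is a function of $s_i$ and of the product $Z_i=s_{i+1}\cdots s_n$. Condition on $s_i$. Then $g_i$ becomes a function of the endpoint $Z_i$ of a walk of length $n-i\ge n/2$, whose first $m$ steps are $s_{i+1},\dots,s_{i+m}$. With $\delta_n=2m\mu_*^{-m}h_{\lceil n/4\rceil}$, \Cref{lemma:ends} gives
\begin{align*}
\sum_{\substack{\min S=i,\ \abs S\ge2\\ \max S\le i+m}}\norm{f_S}_2^2
&=\E\Big[\Var\big(\E[g_i\mid s_i,\dots,s_{i+m}]\ \big|\ s_i\big)\Big]\\
&\le\delta_n\,\E\big[\Var(g_i\mid s_i)\big]\le\delta_n\norm{g_i}_2^2.
\end{align*}
Since $\sum_i\norm{g_i}_2^2=\Var f$, the clusters with $\min S\le n/2$ have total weight at most $\delta_n\Var f$.

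Every other cluster has $\max S>n/2$. For $j>n/2$, the sum $\sum_{\max S=j}f_S$ is a function of $s_j$ and $s_1\cdots s_{j-1}$. Repeating the argument with the last $m$ steps of this product shows that these clusters also have total weight at most $\delta_n\Var f$. By \eqref{eq:singletons}, the left side of \eqref{eq:main} is at most $4C_0\delta_n\Var f$.
\end{proof}

\subsection{The hierarchy of blocks}
We use the contraction of Li and Mossel \cite[Lemma 1.7]{LM} in the following slightly weaker form, and recall their proof.

\begin{lemma}[Li--Mossel]\label{lemma:contraction}
Let $(B_j,B_j')$, $1\le j\le k$, be independent pairs of $G$-valued random variables with finite support. Suppose $B_j$ and $B_j'$ have the same law and maximal correlation at most $r\le1$. Put $X=B_1\cdots B_k$ and $Y=B_1'\cdots B_k'$. If
\[ \sum_j\Var\big(\E[f(X)\mid B_j]\big)\le\lambda\Var f(X)\quad\text{for all }f, \]
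then $\Corr(L^2(X),L^2(Y))\le\lambda+r^2$.
\end{lemma}
\begin{proof}
Let $f(X)$ and $g(Y)$ have variance $1$, and take their Efron--Stein decompositions with respect to the blocks. Components indexed by different sets are orthogonal. By tensorization of maximal correlation \cite{Witsenhausen,Mossel}, we have $\E[f_Sg_S]\le r^{\abs S}\norm{f_S}_2\norm{g_S}_2$. By the Cauchy--Schwarz inequality, the singletons contribute at most $\lambda$ to the covariance, and the larger sets contribute at most $r^2$.
\end{proof}

Before proving the theorem, we note the basic facts about the period. Two words in $\supp\mu$ with the same product have the same length modulo $p$, as one sees by appending a word for the inverse. Length modulo $p$ is thus a homomorphism from $G$ onto $\Z/p$, with kernel $G_0$. For every large multiple $m$ of $p$ there is a word of length $m$ with product $e$. For such $m$ the measure $\mu^{*m}$ is lazy, and padding with such words shows that its support generates $G_0$ as a semigroup.

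\begin{proof}[Proof of \Cref{theorem:characterization}]
Assume (a), and fix a large multiple $m$ of $p$. The measure $\nu=\mu^{*m}$ on $G_0$ satisfies the hypotheses of \Cref{lemma:main}. Its entropy increments are sums of $m$ consecutive increments $h_k$, so they tend to $0$.

For large $n$, write $n=km+m'$ with $m\le m'<2m$. Split the steps into $k$ consecutive blocks of length $m$, followed by one block of length $m'$. Let $B_1,\dots,B_{k+1}$ be the block products for $X_n$, and define $B_j'$ in the same way for $Y_n$. Each pair $(B_j,B_j')$ has maximal correlation at most $\sup_{l\ge m}r_l$.

Let $f(X_n)$ have variance $1$. The conditional expectation $\E[f\mid B_1,\dots,B_k]$ is a function of $B_1\cdots B_k$ with variance at most $1$. Applying \Cref{lemma:main} to this function and to $\nu$ gives
\[ \sum_{j=1}^k\Var\big(\E[f\mid B_j]\big)=o(1) \]
as $n\to\infty$, uniformly in $f$. By \Cref{lemma:ends}, $\Var(\E[f\mid B_{k+1}])=o(1)$ uniformly in $f$ as well. \Cref{lemma:contraction} now yields
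\[ \limsup_{n\to\infty}r_n\le\Big(\sup_{l\ge m}r_l\Big)^2. \]
Letting $m\to\infty$, we find that $r_\infty=\limsup_nr_n$ satisfies $r_\infty\le r_\infty^2$. Since $r_\infty\le\rho<1$, we get $r_\infty=0$. This proves (b).

Clearly (b) implies (c), so assume (c). By \eqref{eq:noise}, the quantity $\Cov(f(X_n),f(Y_n))^{1/2}$ is a seminorm in $f$. A function $f$ with values in $[0,1]$ equals $\int_0^1 1_{\{f>t\}}\,dt$. Hence $\Cov(f(X_n),f(Y_n))\to0$ for every bounded $f$.

Suppose $u$ is a non-constant bounded harmonic function, so that $u(X_n)$ is a martingale. Since $\supp\mu$ generates $G$ as a semigroup, $\Var u(X_m)>0$ for some $m$. For $n\ge m$, keeping only the sets $S\subseteq[m]$ in \eqref{eq:noise} gives
\[ \Cov(u(X_n),u(Y_n))\ge\rho^m\Var u(X_m), \]
a contradiction. So $\mu$ is Liouville.

Suppose finally that $\psi:G_0\to\Z$ is a surjective homomorphism. It takes both signs on $\supp\mu^{*p}$, so $\psi(X_p)$ is not constant. By \eqref{eq:noise}, its correlation with $\psi(Y_p)$ is at least $\rho^p$. The pair $(\psi(X_{kp}),\psi(Y_{kp}))$ is a sum of $k$ i.i.d.\ vectors, so after normalization it converges to a positively correlated Gaussian pair. The sets $A_k=\{x\in G_0:\psi(x)>\E\psi(X_{kp})\}$ therefore violate (c). This proves (a).
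\end{proof}

\begin{remark}
The last part of the proof that (a) implies (b) passes from the vanishing of the first level to the vanishing of all low levels. It has a continuous counterpart in Tsirelson's theorem that a noise with trivial first chaos has no stable observables~\cite{Tsirelson}.
\end{remark}

\section{Entropy noise sensitivity}\label{sec:entropy}

An entropy increment is the information that the endpoint carries about the first step. To bound this information from below for the pair $(X_k,Y_k)$, we combine the two marginal posterior distributions. The loss in doing so is a covariance, which $r_k$ controls.

\begin{proof}[Proof of \Cref{theorem:entropy}]
Both $X_k$ and $(X_k,Y_k)$ are random walks on groups. As in \Cref{lemma:ends}, we have $h_k=I(s_1;X_k)$ and
\[ H(X_k,Y_k)-H(X_{k-1},Y_{k-1})=I\big((s_1,t_1);(X_k,Y_k)\big). \]
Therefore
\begin{equation}\label{eq:increment}
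I(X_k;Y_k)-I(X_{k-1};Y_{k-1})=2h_k-I\big((s_1,t_1);(X_k,Y_k)\big).
\end{equation}

For $s\in\supp\mu$ and $x\in\supp\mu^{*k}$, put $\ell_s(x)=\P(s_1=s\mid X_k=x)/\mu(s)$. Then $\sum_s\mu(s)\ell_s(x)=1$ and $\E\ell_s(X_k)=1$. Define
\[ Z(x,y)=\sum_{s,t}\pi(s,t)\ell_s(x)\ell_t(y)=1+\rho\sum_s\mu(s)\big(\ell_s(x)-1\big)\big(\ell_s(y)-1\big). \]
Note that $Z\ge1-\rho>0$. For each $(x,y)$, the numbers $\pi(s,t)\ell_s(x)\ell_t(y)/Z(x,y)$ form a probability distribution in $(s,t)$. Its relative entropy from the true posterior of $(s_1,t_1)$ is nonnegative, so
\[ I\big((s_1,t_1);(X_k,Y_k)\big)\ge\E\log\frac{\ell_{s_1}(X_k)\,\ell_{t_1}(Y_k)}{Z(X_k,Y_k)}=2h_k-\E\log Z(X_k,Y_k). \]
Using $\log z\le z-1$, the definition of $r_k$, and \eqref{eq:pinsker}, we get
\begin{align*}
\E\log Z(X_k,Y_k)&\le\rho\sum_s\mu(s)\Cov\big(\ell_s(X_k),\ell_s(Y_k)\big)\\
&\le r_k\sum_s\mu(s)\Var\ell_s(X_k)\le\frac{2}{\mu_*}r_kh_k.
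\end{align*}
Substituting into \eqref{eq:increment} and summing over $k$ proves \eqref{eq:information}.

On an infinite group we have $\sup_x\mu^{*n}(x)\to0$, and so $H(X_n)=\sum_{k\le n}h_k\to\infty$. Under the remaining hypotheses, $r_k\to0$ by \Cref{theorem:characterization}. Thus \eqref{eq:information} gives $I(X_n;Y_n)=o(H(X_n))$.
\end{proof}

\section{Noise sensitivity in total variation}\label{sec:tv}

\subsection{An iterated lamplighter}
Iterated wreath products over a planar base are a known source of Liouville walks with nearly linear entropy; see Erschler~\cite{Erschler}. We use such a group, with dihedral groups in place of $\Z$, to store long strings that are rarely disturbed afterwards. The statistical test is a longest common substring test, as in Arratia and Waterman~\cite{AW}.

Let $\Gamma=D_\infty\times D_\infty$, $\Lambda=(\Z/q)\wr D_\infty$ and $G=\Lambda\wr\Gamma$. The Cayley graph of $D_\infty$ with respect to $a,b$ is a line. That of $\Gamma$ with respect to its four standard involutions is the square lattice. An element of $G$ consists of
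\begin{itemize}
\item an \emph{outer position} in $\Gamma$,
\item for each $x\in\Gamma$, an \emph{inner position} in $D_\infty$,
\item for each \emph{site} $(x,y)\in\Gamma\times D_\infty$, a \emph{colour} in $\Z/q$,
\end{itemize}
where all but finitely many inner positions and colours are trivial.

Let $\mu$ choose each of the following three kinds of step with probability $\frac13$.
\begin{itemize}
\item An \emph{outer move} multiplies the outer position on the right by a uniform standard generator of $\Gamma$.
\item An \emph{inner move} multiplies the inner position at the current outer position on the right by a uniform element of $\{a,b\}$.
\item A \emph{switch} adds a uniform element of $\Z/q$ to the colour of the site $(x,y)$, where $x$ is the outer position and $y$ is the inner position at $x$.
\end{itemize}
This measure is lazy and symmetric, and its support generates $G$. The support consists of elements of finite order, so $G$ has no homomorphism onto $\Z$.

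The outer position performs a lazy simple random walk on the square lattice. Given the kinds of the steps and the outer moves, the inner moves made at each $x$ form a simple random walk on a line. If there are $N$ of them and $R$ is their maximal displacement, then Doob's inequality gives
\begin{equation}\label{eq:doob}
\E[R^2\mid\text{kinds of steps, outer moves}]\le4N.
\end{equation}

\begin{lemma}\label{lemma:liouville}
The measure $\mu$ is Liouville.
\end{lemma}
\begin{proof}
Let $V$ be the set of outer positions visited by time $n$. For $x\in V$, let $J_x$ be the interval of inner positions visited at $x$, and put $Q=\sum_{x\in V}\abs{J_x}\le2n+1$.

The element $X_n$ is determined by the following data: the connected set $V\ni e$, the outer position in $V$, the intervals $J_x\ni e$, the inner positions in these intervals, and the colours on them. For a given $Q$ there are at most $C^Q$ choices for these data, with $C$ depending only on $q$. Hence
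\[ H(X_n)\le\log(2n+1)+(\log C)\,\E Q. \]
Let $N_x$ be the number of inner moves made at $x$. By \eqref{eq:doob} and the Cauchy--Schwarz inequality,
\[ \E Q\le\E\sum_{x\in V}\big(1+4\sqrt{N_x}\big)\le\E\abs V+4\sqrt{n\,\E\abs V}. \]
The outer walk is recurrent, so $\E\abs V=o(n)$. Therefore $H(X_n)=o(n)$.
\end{proof}

\begin{proof}[Proof of \Cref{theorem:counterexample}]
It remains to prove the statement about total variation. Let $K$ be the largest even integer not exceeding $(\log n)/30$. Let $w_j=abab\cdots\in D_\infty$ be the alternating word of length $j$. A \emph{segment} is a sequence of sites
\[ (x,yw_1),\ (x,yw_2),\ \dots,\ (x,yw_K). \]
It is determined by its first site. Let $\mathcal E_n\subseteq G\times G$ be the set of pairs in which some segment of the first element and some segment of the second carry the same string of $K$ nonzero colours.

\smallskip
\emph{Independent endpoints.}
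Condition on everything about two independent walks except the values of their switches. In each endpoint, the colours are then i.i.d.\ uniform on the set of switched sites and zero elsewhere. There are at most $n$ switched sites, so at most $n$ segments of each endpoint consist entirely of switched sites. Any two such segments, one from each endpoint, agree with probability $q^{-K}$. Since $\log q>69$,
\[ (\mu^{*n}\otimes\mu^{*n})(\mathcal E_n)\le n^2q^{-K}\to0. \]

\smallskip
\emph{Correlated endpoints.}
Divide time into blocks of $6K$ steps. Let $A_j$ be the event that no step in block $j$ is resampled and that the steps of the block are
\[ a,\ c_1,\ b,\ c_2,\ a,\ c_3,\ \dots,\ b,\ c_{3K}, \]
where the inner moves alternate between $a$ and $b$, and the $c_i$ are nonzero switches. These events are independent. Their common probability $\theta$ satisfies
\[ \theta=\Big(\frac16\cdot\frac{q-1}{3q}\cdot\rho^2\Big)^{3K}\ge144^{-3K}\ge n^{-1/2}. \]

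Fix a block $j$ and consider the walk $X$. Let $R^-$ be the maximal displacement of the inner moves made before the block at the outer position where the block begins. Let $R^+$ be the maximal displacement of the inner moves made after the block, up to time $n$, at the outer position where the block ends. Both are functions of the steps outside the block.

The outer walk returns to its starting point at time $k\ge1$ with probability $O(1/k)$. So the expected number of inner moves in each of these two families is $O(\log n)$. By \eqref{eq:doob} and Markov's inequality,
\[ \P\big(\max(R^-,R^+)\ge K/2\big)=O\Big(\frac{\log n}{K^2}\Big)=O\Big(\frac1{\log n}\Big). \]
Let $F_j$ be the event that $\max(R^-,R^+)\ge K/2$ for $X$, or that the same happens for $Y$. Then $F_j$ is independent of $A_j$, and $\P(F_j)=O(1/\log n)$ uniformly in $j$.

Suppose $A_j$ occurs and $F_j$ does not. Let $x$ and $y$ be the outer and inner positions of $X$ when the block begins. During the block, the switch $c_i$ is made at $(x,yw_i)$. All earlier switches at $x$ were made within distance $2R^-<K$ of $y$. All later switches at $x$ are made within distance $R^+<K$ of $yw_{3K}$. Hence the sites $(x,yw_i)$ with $K<i\le2K$ are switched exactly once. Because $K$ is even, they form a segment, and in $X_n$ this segment carries the string $c_{K+1},\dots,c_{2K}$. The same reasoning gives a segment of $Y_n$ carrying the same string. Thus $(X_n,Y_n)\in\mathcal E_n$.

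Take $J=\lceil\sqrt{\log n}/\theta\rceil$. For large $n$, the first $J$ blocks lie within $[n]$, and
\begin{align*}
1-\pi^{*n}(\mathcal E_n)&\le\P(\text{no }A_j\text{ with }j\le J\text{ occurs})+\sum_{j\le J}\P(A_j\cap F_j)\\
&\le e^{-\sqrt{\log n}}+O\Big(\frac{J\theta}{\log n}\Big)\to0.
\end{align*}
The sets $\mathcal E_n$ therefore have probability tending to $1$ under $\pi^{*n}$ and to $0$ under $\mu^{*n}\otimes\mu^{*n}$.
\end{proof}

\begin{remark}
Given any $\rho_0>0$, the same proof covers all $\rho\in[\rho_0,1)$. One takes $K$ to be a smaller multiple of $\log n$ and $q$ correspondingly larger.
\end{remark}

\subsection{Groups of polynomial growth}
Balls of radius $R\ge1$ in a group of polynomial growth have size comparable to $R^d$ for some integer $d$ \cite{Gromov,Bass}. Let $\nu$ be a lazy symmetric finitely supported generating measure on such a group. Hebisch and Saloff-Coste \cite[Theorem 5.1]{HSC} proved that there is a constant $C$ such that, for all $n\ge1$, all $x$, and all $s\in\supp\nu$,
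\begin{equation}\label{eq:heat}
\nu^{*n}(x)\le Cn^{-d/2}e^{-\abs x^2/(Cn)},\qquad\abs{\nu^{*n}(xs)-\nu^{*n}(x)}\le Cn^{-(d+1)/2},
\end{equation}
where $\abs x$ is word length with respect to $\supp\nu$. These estimates reduce total variation to a bounded number of events.

\begin{proof}[Proof of \Cref{theorem:polynomial}]
If the walk is $\ell^1$-noise sensitive, then condition (c) of \Cref{theorem:characterization} holds, so $G=G_0$ has no homomorphism onto $\Z$.

Conversely, suppose there is no such homomorphism. Since $H(X_n)=O(\log n)$, the walk is Liouville, and \Cref{theorem:characterization} gives $r_n\to0$. Let $d$ be the growth degree of $G$. Both $\pi$ and $\mu\otimes\mu$ are lazy symmetric generating measures on $G\times G$, which has growth degree $2d$. Put $\Delta_n=\pi^{*n}-\mu^{*n}\otimes\mu^{*n}$.

Fix $R>1>\delta>0$, and let $B\subseteq G$ be the ball of radius $R\sqrt n$. Using a maximal separated subset, partition $B$ into cells of diameter at most $\delta\sqrt n$. For large $n$, the number of cells is at most some $M=M(R,\delta)$ independent of $n$.

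By the second estimate in \eqref{eq:heat}, $\Delta_n$ oscillates by at most $C\delta n^{-d}$ on any product $A\times A'$ of two cells. Its sum over this product is $\Cov(1_A(X_n),1_{A'}(Y_n))$, which is at most $r_n$ in absolute value. Since $\abs B^2\le CR^{2d}n^d$, we obtain
\[ \norm{\Delta_n}_1\le4\,\P\big(\abs{X_n}>R\sqrt n\big)+C\delta R^{2d}+M^2r_n. \]
By the first estimate in \eqref{eq:heat}, the first term tends to $0$ as $R\to\infty$, uniformly in $n$. Letting $n\to\infty$, then $\delta\to0$, and then $R\to\infty$ completes the proof.
\end{proof}

\end{document}
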